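# Paths of canonical height zero for correspondences on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingram attached a canonical height to the paths of a polarized correspondence and asked which paths have height zero. We answer this for correspondences on curves whose path space is irreducible, assuming only an inequality of degrees in place of a polarization. A path of height zero visits only finitely many points, unless the correspondence comes from isogenies of $\mathbb G_m$ or of an elliptic curve. In that case we describe the paths of height zero explicitly. The proof requires an extension to correspondences of Zdunik's rigidity theorem. We also give a negative answer to Ingram's uniform boundedness question.

## 1. Introduction

Let $X$ be a smooth irreducible projective curve over $\overline{\mathbb Q}\subset\mathbb C$. A *correspondence* on $X$ is an irreducible curve in $X\times X$ with finite projections. We write $C$ for its normalization and $x,y:C\to X$ for the projections. Throughout,
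$$e=\deg x<d=\deg y,\qquad \alpha=d/e .$$
For a plane curve $F(x,y)=0$ we have $d=\deg_xF$ and $e=\deg_yF$.

A point $c\in C$ is an *edge* from $x(c)$ to $y(c)$. A *path* $P$ is an infinite sequence of consecutive edges, with vertices $a_0,a_1,\dots$. It is *finitely supported* if it has only finitely many distinct vertices. Given an ample height $h$ on $X$, the canonical height of a path over $\overline{\mathbb Q}$ is
$$\hat h(P)=\lim_{n\to\infty}\alpha^{-n}h(a_n).$$
Ingram [In] constructed $\hat h$ for polarized correspondences. On a curve the limit exists whenever $d>e$, and it vanishes exactly when $h(a_n)$ is bounded (§2).

### 1.1. What was known

If $e=1$, height zero is equivalent to preperiodicity, by Northcott's theorem [CS]. If $e\ge2$, that argument fails, because the degrees of the $a_n$ may tend to infinity.

Ingram observed that a path of height zero is finitely supported if it is defined over a number field. He also observed that $y^2=x^3$ has infinitely supported paths of height zero. He asked which paths have height zero [In, Question 1.9]. In particular, he asked whether all non-repeating examples come from equations $g(y)=f(x)$ in which $f$ and $g$ have the same preperiodic points [In, §3].

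Dang and Ramadas [DR] computed height growth for monomial correspondences. I know of no earlier classification for $e\ge2$.

### 1.2. Results

Let $\mathscr P_n=C\times_X\dots\times_XC$ be the curve of paths with $n$ edges. Our hypothesis is

**(I)** $\mathscr P_n$ is irreducible for every $n$.

This is the irreducibility of the path space asserted in [In, Theorem 2.1]. It is not automatic (§8), but it holds in the following cases.

* *If $\gcd(d,e)=1$.* On a component of $\mathscr P_n$, the degree of the last vertex map is $\alpha^n$ times that of the first. So the degree of the first is divisible by $e^n$, which is its degree on all of $\mathscr P_n$.
* *If $X=\mathbb P^1$ and no finite path, even of length $0$, leads from a critical value of $y$ to a critical value of $x$.* Then $\mathscr P_{n+1}=\mathscr P_n\times_XC$ is a fibre product of covers of $\mathbb P^1$ with disjoint branch loci.

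Let $G$ be $\mathbb G_m$ or an elliptic curve, $\overline G$ its smooth completion, and $\Gamma$ a finite group of group automorphisms of $G$. Each nonzero $u\in\operatorname{End}(G)$ induces a self-map $f_u$ of $\overline G/\Gamma$. It is a power map, a Chebyshev map, an isogeny or a Lattès map. We call $C$ **special** if there are such $G$, $\Gamma$, $u$, $v$ and a nonconstant map $\pi:X\to\overline G/\Gamma$ with
$$f_v\circ\pi\circ y=f_u\circ\pi\circ x\quad\text{on }C. \tag{1}$$

**Theorem A.** *Assume (I), and let $K$ be a number field of definition.*

1. *If $C$ is not special, then $\hat h(P)=0$ if and only if $P$ is finitely supported. More precisely, the paths of height zero starting at a given point $a$ together visit only finitely many points. The degrees of these points over $K(a)$ are bounded independently of $a$.*
2. *If $C$ is special, then $\hat h(P)=0$ if and only if $\pi(a_0)$ is the image of a torsion point of $G$ or of a point of $\overline G\setminus G$. An infinitely supported path of height zero exists if and only if $u/v$ is not an algebraic integer.*

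Thus, up to the finite map $\pi$, all infinitely supported examples have the form Ingram suggested, and the two maps must come from an algebraic group. For coprime degrees, (I) is automatic and $\pi$ disappears. Let $T_n$ be the Chebyshev polynomial, with $T_n(z+z^{-1})=z^n+z^{-n}$.

**Corollary B.** *Let $X=\mathbb P^1$, and let $d>e\ge2$ be coprime. An infinitely supported path of bounded height exists if and only if, after a change of coordinate on $\mathbb P^1$, the correspondence is one of the following:*

* $y^e=x^{\pm d}$;
* $T_e(y)=\pm T_d(x)$;
* *the image in $(G/\Gamma)^2$ of a $\Gamma$-stable coset of a connected one-dimensional subgroup of $G^2$, where $G$ is an elliptic curve and $G/\Gamma=\mathbb P^1$.*

*For every other correspondence of these degrees, each infinitely supported path satisfies $h(a_n)\sim\kappa\,(d/e)^n$ for some $\kappa>0$.*

This settles Ingram's examples $y^2=x^3+1$ and $y^2=x^3-x+1$ (§7).

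The proof rests on a theorem in complex dynamics. Let $\omega$ be a smooth area form on $X(\mathbb C)$, and let $x_0,\dots,x_n:\mathscr P_n\to X$ be the vertex maps. Put
$$S_n=\log\frac{x_n^*\omega}{x_0^*\omega},$$
which is twice the logarithm of the norm of the derivative along a path. Let $\mu_n$ be the equilibrium measure on $\mathscr P_n(\mathbb C)$, defined in §2.

**Theorem C.** *Let $C$ be a correspondence over $\mathbb C$ with $d>e$, satisfying (I). Then $C$ is special if and only if*
$$\sup_n\Big\|S_n-\int S_n\,d\mu_n\Big\|_{L^1(\mu_n)}<\infty. \tag{2}$$

For rational maps this is the rigidity theorem of Zdunik [Zd].

Finally, Ingram asked for an analogue of the Morton–Silverman conjecture [In, Question 1.10]. Suppose a $K$-rational point starts a preperiodic path. Does it start one whose length is bounded in terms of $d$, $e$ and $[K:\mathbb Q]$? An elementary construction shows that it need not.

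**Proposition D.** *For each $\ell$ there is a correspondence on $\mathbb P^1$ over $\mathbb Q$, with $(d,e)=(4,2)$ and $y^*\mathcal O(1)\simeq x^*\mathcal O(2)$ on the normalization $C$, with the following property. The point $5/2$ starts a preperiodic path, but no path starting at $5/2$ repeats a vertex within its first $\ell$ steps.*

We do not treat higher-dimensional varieties or function fields. Hypothesis (I) cannot be deleted from Theorem A as stated (§8).

### 1.3. Method and credit

An infinitely supported path of height zero has infinitely many Galois conjugates with the same initial vertex. We show that the logarithmic derivatives along two small paths with a common origin stay a bounded distance apart on average. We also show that such pairs of paths become statistically independent. Together these facts force (2). From (2) we construct an invariant affine structure, and then an algebraic group.

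Applying equidistribution to a point paired with one of its conjugates also appears in recent work on abelian points [FP, JSX]. Section 5 uses Gordin's martingale decomposition [Go] and Lyubich's inverse-branch method [Ly], which Dinh [Di] adapted to correspondences. Its passage from a coboundary to an affine structure follows the pattern familiar from conformal repellers. The observation in §6 that unequal degrees force uniqueness of semi-invariant forms appears in [Sa].

## 2. Preliminaries

Enlarge $K$ so that $K\not\subset\mathbb R$. Embed $X$ in a projective space over $K$, and let $\overline M$ be the Fubini–Study hermitian bundle divided by $\deg X$. We take $h=h_{\overline M}\ge0$ and let $\omega$ be the curvature form of $\overline M$, which has mass $1$. A different $\omega$ changes $S_n$ by a uniformly bounded function.

The vertex maps of $\mathscr P_n$ are finite and flat. On any projective curve mapping finitely to $\mathscr P_n$, the vertex maps $x_j$ and the edge maps $c_j$ satisfy
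$$\deg x_j=\alpha^j\deg x_0,\qquad \deg c_j=e^{-1}\alpha^j\deg x_0. \tag{3}$$

**Heights.** The class $y^*M-\alpha x^*M$ has degree zero. By Néron's estimate [HS, Theorem B.5.9],
$$h(y(c))=\alpha h(x(c))+O\big(\sqrt{1+h(x(c))}\big).$$
So there is $h_0$ such that, once a path has a vertex of height greater than $h_0$, its heights grow geometrically. The relative errors are then summable, and $\alpha^{-n}h(a_n)$ has a positive limit. Hence $\hat h(P)=0$ if and only if $h(a_n)\le h_0$ for all $n$.

Let $\Sigma\subset X(\overline{\mathbb Q})$ be the set of initial vertices of paths of height zero. It is stable under $\operatorname{Gal}(\overline{\mathbb Q}/K)$, and $h\le h_0$ on it. Each point of $\Sigma$ has a successor in $\Sigma$, and all its predecessors lie in $\Sigma$.

**The equilibrium measure** (see [DS]). There is a smooth function $g_0$ on $C(\mathbb C)$ with
$$\alpha^{-1}y^*\omega-x^*\omega=dd^cg_0. \tag{4}$$
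Consequently
$$\nu_n:=(d^{-1}x_*y^*)^n\omega=\omega+dd^c\sum_{j<n}\alpha^{-j}(e^{-1}x_*y^*)^j(e^{-1}x_*g_0).$$
The series converges uniformly. So $\nu_n$ converges to a probability measure $\nu$ with continuous potentials, and $x_*y^*\nu=d\cdot\nu$. In particular $\nu$ has no atoms. Its support $J$ has no isolated points and satisfies $x(y^{-1}J)\subset J$.

Put $\mu_n=d^{-n}x_n^*\nu$ on $\mathscr P_n(\mathbb C)$. Under the truncation $\mathscr P_N\to\mathscr P_n$,
$$d^{-N}x_N^*\omega\ \text{ pushes forward to }\ d^{-n}x_n^*\nu_{N-n},\ \text{ which tends to }\mu_n\text{ as }N\to\infty. \tag{5}$$

Put $s=\log(y^*\omega/x^*\omega)$, so that $S_n=\sum_{j<n}s\circ c_j$. Call an edge *critical* if $x$ or $y$ ramifies there. The function $s$ is smooth except for logarithmic singularities at critical edges. It lies in $L^1(\mu_1)$, and $dd^cs$ is a finite signed measure. We write $\|\cdot\|$ for the total variation of a measure.

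## 3. Pairs of paths with a common origin

For $n\ge1$, let $W_n\subset\mathscr P_n\times\mathscr P_n$ be the curve of pairs of paths with the same initial vertex. Primes refer to the second path. Let $\mathcal Z$ be the set of irreducible curves $Z\subset X^2$ over $\overline{\mathbb Q}$ such that

* $Z$ is a component of $(x_n,x_n')(W_n)$ for some $n$, and
* $Z\cap\Sigma^2$ is infinite.

Each $Z\in\mathcal Z$ is finite over both factors.

**Lemma 3.1.** *If $\mathcal Z$ is finite, the conclusions of Theorem A(1) hold.*

*Proof.* This is clear if $\Sigma$ is finite. Otherwise $\mathcal Z$ contains the diagonal. Let $Z_*$ be the union of the members of $\mathcal Z$.

Consider the curve $(y\times y)\big((x\times x)^{-1}Z_*\big)$. Each of its finitely many components is a component of some $(x_n,x_n')(W_n)$. So each component either lies in $Z_*$ or meets $\Sigma^2$ in a finite set. Hence there is a finite set $E_0\subset X$ with the following property. If $(a,a')\in Z_*$, if $b,b'\in\Sigma$ are successors of $a,a'$, and if $b\notin E_0$, then $(b,b')\in Z_*$.

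Take a path of height zero with $a_1,\dots,a_n\notin E_0$. By induction, $(a_n,\tau a_n)\in Z_*$ for every $\tau\in\operatorname{Gal}(\overline{\mathbb Q}/K(a_0))$. Therefore $[K(a_0,a_n):K(a_0)]\le m_0$, where $m_0$ is the degree of $Z_*$ over the first factor.

If instead some $a_j$ with $1\le j\le n$ lies in $E_0$, apply this bound from the last such vertex. It gives $[K(a_n):K]\le m_0[K(E_0):K]$. So the degrees are bounded in both cases, and Northcott's theorem gives the finiteness. ∎

## 4. If $\mathcal Z$ is infinite, then (2) holds

For an algebraic point $p$ of a $K$-variety, let $\langle\varphi\rangle_p$ denote the average of $\varphi$ over the $\operatorname{Gal}(\overline{\mathbb Q}/K)$-orbit of $p$. A sequence is *generic* if each proper closed $K$-subset contains only finitely many of its terms.

A hermitian $\mathbb Q$-line bundle on a projective $\mathcal O_K$-model is *nef* if it has semipositive curvature and nonnegative degree on every curve of the model. Intersection numbers of nef bundles are nonnegative [Zh]. We normalize heights by $[K(p):K]$.

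Yuan's arithmetic Siu inequality [Yu, Theorem 2.2] and Minkowski's theorem give the following standard bound. Let $V$ be an integral projective $K$-variety of dimension $m$. Let $\overline L_1,\overline L_2$ be nef, with $L_1-L_2$ ample on $V$. Then every generic sequence $(p_i)$ satisfies
$$\liminf_i h_{\overline L_1-\overline L_2}(p_i)\ge\frac{\overline L_1^{\,m+1}-(m+1)\overline L_1^{\,m}\overline L_2}{(m+1)(L_1-L_2)^m}. \tag{6}$$

We need a form of equidistribution that is uniform in towers of varieties.

**Lemma 4.1.** *Fix a projective variety $Y\subset\mathbb P^r_K$ with $H=\mathcal O(1)$ and Weil height $h_Y$. Fix a continuous real function $\varphi$ on $Y(\mathbb C)$ and constants $D,\varepsilon>0$. There is $\eta>0$ with the following property.*

*Let $f:V\to Y$ be a morphism, with $V$ integral and projective over $K$ of dimension $m\in\{1,2\}$. Let $\overline L$ be nef, with $L$ ample and $(L+f^*H)^m\le DL^m$. Let $(p_i)$ be generic in $V$, with $h_{\overline L}(p_i)\le\eta$ and $h_Y(f(p_i))\le D$. Then*
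$$\limsup_i\Big|\langle\varphi\circ f\rangle_{p_i}-\frac1{L^m}\int_{V(\mathbb C)}\varphi\circ f\;c_1(\overline L)^m\Big|\le\varepsilon .$$

*Proof.* After approximating and rescaling, we may assume that $\varphi$ is smooth on $\mathbb P^r(\mathbb C)$ with small $C^2$-norm. Give $H$ the Fubini–Study metric multiplied by $1/2$, and call the result $\overline H$. Define $\overline H'$ by further multiplying the metric by $\exp(-\varphi/2)$ at the given embedding of $K$, and correspondingly at the conjugate embedding. Both bundles are nef. We pull them back to a model of $V$. Implied constants will depend only on $Y$, $\varphi$, $D$ and $K$.

Apply (6) with $\overline L_1=\overline L+\overline H+\overline H'$ and $\overline L_2=0$. For $\eta\le1$ it gives $\overline L_1^{\,m+1}=O(L^m)$. So every monomial of degree $m+1$ in $\overline L,\overline H,\overline H'$ is nonnegative and $O(L^m)$.

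Now apply (6) with $\overline L_1=\overline L+t\overline H'$ and $\overline L_2=t\overline H$, for rational $0<t\le1$. It gives
$$\eta+t\liminf_i\langle\varphi\circ f\rangle_{p_i}\ge\frac t{L^m}\int\varphi\circ f\;c_1(\overline L)^m-O(t^2).$$
Take $\eta=t^2$ with $t$ small, and repeat the argument with $-\varphi$. ∎

On $W_n$ consider the function
$$\Delta_n=S_n'-S_n=\log\frac{x_n'^*\omega}{x_n^*\omega}.$$
The second equality holds because $x_0=x_0'$. This cancellation is the reason for the next estimate.

**Proposition 4.2.** *There is a constant $A$ with the following property. For each $n\ge1$ and $R>0$, all but finitely many $w\in W_n(\overline{\mathbb Q})$ with both endpoints in $\Sigma$ satisfy*
$$\langle\min(|\Delta_n|,R)\rangle_w\le A .$$

*Proof.* Let $N\ge n$, let $V$ be the normalization of a $K$-irreducible component of $W_N$, and put $q=\deg x_0$ on $V$. We first bound the positive part $\Delta_n^+$ on $V(\mathbb C)$.

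By (3), $\|dd^c\Delta_n\|\le A_1q\alpha^n$, where $A_1=2\|dd^cs\|/(d-e)$. Write $\Delta_n$ locally as a difference of subharmonic functions. This shows that $dd^c\Delta_n^+\ge-(dd^c\Delta_n)^-$. Both Laplacians have total mass zero, so
$$\|dd^c\Delta_n^+\|\le A_1q\alpha^n .$$
Since $\Delta_n^+\le\exp\Delta_n$, we also have
$$\int\Delta_n^+\,x_n^*\omega\le\int x_n'^*\omega=q\alpha^n .$$
By (4), $\alpha^{n-N}x_N^*\omega=x_n^*\omega+dd^cg$, where $g=\sum_{j=n}^{N-1}\alpha^{n-j}g_0\circ c_j$. Here $|g|\le A_2:=\frac{\alpha}{\alpha-1}\sup|g_0|$. Integrating by parts, and then exchanging the two paths, we get
$$\int\Delta_n^+\,\frac{x_N^*\omega}{q\alpha^N}\le1+A_1A_2,\qquad \int\Delta_n^-\,\frac{x_N'^*\omega}{q\alpha^N}\le1+A_1A_2. \tag{7}$$

Put $A=2A_1A_2+3$, and suppose there are infinitely many exceptions $w_i$. We may assume they are distinct smooth points of one $K$-irreducible component of $W_n$. Let $Y$ be its normalization. The functions $\min(\Delta_n^\pm,R)$ extend continuously to $Y(\mathbb C)$, and the $w_i$ have bounded height.

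Given $N$, prolong both paths of each $w_i$ to length $N$ inside $\Sigma$. A subsequence lifts to a generic sequence in some $V$ as above, and truncation gives a map $f:V\to Y$ with $\deg f\le q$.

The nef bundles $\alpha^{-N}x_N^*\overline M$ and $\alpha^{-N}x_N'^*\overline M$ have degree $q$. Our points have height at most $\alpha^{-N}h_0$ for each of them. So for large $N$, Lemma 4.1 applies to both bundles with $\varepsilon=1/4$ and with $D$ independent of $N$. By (7),
$$\limsup_i\langle\min(\Delta_n^\pm,R)\rangle_{w_i}\le A_1A_2+5/4$$
along the subsequence. This contradicts the choice of $A$. ∎

**Proposition 4.3.** *If (I) holds and $\mathcal Z$ is infinite, then (2) holds.*

*Proof.* Fix $k$ and $R$. On $Y=\mathscr P_k\times\mathscr P_k$ put $\Phi=\min(|S_k'-S_k|,R)$. Set $\Phi=0$ where some edge is critical, so that $\Phi$ is lower semicontinuous.

Let $Z\in\mathcal Z$ be a component of the image of $W_n$, and let $(b,b')\in Z\cap\Sigma^2$. Choose $w\in W_n$ with endpoints $b,b'$, and prolong it inside $\Sigma$ to $w^+\in W_{n+k}$. The last $k$ steps of $w^+$ define a point $p\in Y$ with initial vertices $b,b'$. Apart from finitely many $(b,b')$, we have
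$$(S_k'-S_k)(p)=\Delta_{n+k}(w^+)-\Delta_n(w),$$
and likewise for all Galois conjugates. By Proposition 4.2, $\langle\Phi\rangle_p\le2A$ for all but finitely many $(b,b')\in Z\cap\Sigma^2$.

Since $\mathcal Z$ is infinite, the points $p$ so obtained are Zariski dense in the irreducible surface $Y$. There are only countably many closed $K$-subsets of $Y$, so we can choose a generic sequence $(p_i)$ among these points.

For $N\ge k$, prolong the $p_i$ inside $\Sigma$ to points of $V=\mathscr P_N\times\mathscr P_N$. By (I), this sequence is generic in $V$. Put
$$\overline L=\alpha^{-N}(x_N^*\overline M+x_N'^*\overline M).$$
Our points have $\overline L$-height at most $2\alpha^{-N}h_0$. Also $L^2=2e^{2N}$, and $\mathscr P_N\to\mathscr P_k$ has degree $e^{N-k}$. So Lemma 4.1 applies with $D$ independent of $N$.

The measure $c_1(\overline L)^2/L^2$ is the product of $d^{-N}x_N^*\omega$ with itself. Letting $N\to\infty$ and using (5), we see that the Galois orbits of the $p_i$ equidistribute to $\mu_k\times\mu_k$. Hence $\int\Phi\,d(\mu_k\times\mu_k)\le2A$. Letting $R\to\infty$ and applying Jensen's inequality gives
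$$\Big\|S_k-\int S_k\,d\mu_k\Big\|_{L^1(\mu_k)}\le2A. \qquad∎$$

## 5. From (2) to an invariant affine structure

In §§5–6 we work over $\mathbb C$ and assume (2). Put $\chi=\int s\,d\mu_1$.

We use the following *backward chain*. Choose $z_0$ with law $\nu$. Given $z_{n-1}$, choose an edge $\gamma_n\in y^{-1}(z_{n-1})$ uniformly and put $z_n=x(\gamma_n)$. This Markov chain is stationary, and the path $(\gamma_n,\dots,\gamma_1)$ has law $\mu_n$. Its transition operator is $\mathcal L=d^{-1}y_*x^*$.

**Lemma 5.1.** *The chain is ergodic, and there is $\psi\in L^1(\nu)$ such that*
$$s=\chi+\psi\circ y-\psi\circ x\qquad\mu_1\text{-almost everywhere}.$$

*Proof.* Let $\varphi$ be integrable and continuous off a finite set, with $dd^c\varphi$ a finite measure. Since $\nu$ has bounded potentials, the Green representation of $\varphi$ gives
$$\Big\|\varphi-\int\varphi\,d\nu\Big\|_{L^1(\nu)}=O(\|dd^c\varphi\|).$$
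Moreover $\|dd^c\mathcal L\varphi\|\le\alpha^{-1}\|dd^c\varphi\|$. So $\mathcal L^n\varphi\to\int\varphi\,d\nu$ exponentially fast in $L^1(\nu)$. Such functions are dense in $L^1(\nu)$, so the chain is ergodic.

Put
$$\psi=\sum_{n\ge0}\mathcal L^n(d^{-1}y_*s-\chi),\qquad \xi=s-\chi+\psi\circ x-\psi\circ y .$$
Then $y_*\xi=0$. Therefore
$$\sum_{j\le n}\xi(\gamma_j)=\sum_{j\le n}s(\gamma_j)-n\chi+\psi(z_n)-\psi(z_0)$$
is a martingale. By (2) it is bounded in $L^1$, so it converges almost surely by Doob's theorem. Thus $\xi(\gamma_n)\to0$ almost surely, and stationarity forces $\xi=0$. ∎

Let $U\subset X$ be a simply connected domain. A *regular past* over $U$ is a sequence $\gamma$ of holomorphic maps $\gamma_n:U\to C$, avoiding the critical edges, such that
$$y\circ\gamma_n=\phi_{n-1},\qquad\text{where }\phi_0=\mathrm{id}\text{ and }\phi_n=x\circ\gamma_n .$$

For all but countably many $z\in U$, evaluation at $z$ identifies the regular pasts with a closed subset of the $d$-ary tree of backward paths from $z$. The uniform measure on these backward paths restricts to a measure $\beta_U$ on regular pasts, which does not depend on $z$. Thus $\beta_U\times\nu|_U$ is a restriction of the law of the backward chain.

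**Lemma 5.2.** *There is a finite set $B\subset X$ such that $\beta_U$ has mass greater than $1/2$ whenever $U\cap B=\emptyset$.*

*Proof.* Fix a nonempty finite set $E$ containing $y(c)$ for every critical edge $c$. A regular past of length $n$ with $\phi_n(U)\cap E=\emptyset$ has exactly $d$ regular prolongations by one step.

Any other regular past of length $n$ passes through a path of length $n$ starting in $E$, and it is determined by that path. So there are at most $|E|e^n$ of these, and the mass lost at step $n$ is at most $|E|\alpha^{-n}$.

Choose $l$ with $|E|\sum_{n\ge l}\alpha^{-n}<1/2$. Let $B$ be the set of endpoints of paths of length less than $l$ starting in $E$. If $U\cap B=\emptyset$, no mass is lost before step $l$. ∎

**Lemma 5.3.** *Suppose $U$ meets $J$. For $\beta_U$-almost every $\gamma$, the maps $\phi_n$ shrink compact subsets of $U$ to diameter zero. The forms $d(\zeta\circ\phi_n)$, normalized at a base point, converge locally uniformly to a nowhere vanishing holomorphic form $\theta_\gamma$. Here $\zeta$ is a chart from any fixed finite atlas. Moreover, the line $\mathbb C\theta_\gamma$ is the same for almost every $\gamma$.*

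*Proof. Step 1: convergence.* Distinct regular pasts of length $n$ parametrize disjoint subsets of $\mathscr P_n$, and $\int_{\mathscr P_n}x_0^*\omega=e^n$. So the $\beta_U$-integral of the area $\int_U\phi_n^*\omega$ is at most $\alpha^{-n}$. Hence this area decays exponentially for almost every $\gamma$. By the mean value inequality for holomorphic maps of small area [MS, Lemma 4.3.1], the derivative of $\phi_n$ decays exponentially on compact sets.

The function $\log\operatorname{dist}(\cdot,E)$ is $\nu$-integrable. By Borel–Cantelli, $\operatorname{dist}(\phi_n(z),E)\ge\exp(-o(n))$ for almost every $(\gamma,z)$. By the exponential contraction, this then holds uniformly on compact subsets of $U$.

The local branches of $s\circ y^{-1}$ have gradient $O(1/\operatorname{dist}(\cdot,E))$. Hence the gradients of the functions $s\circ\gamma_n$ are summable on compact sets. Now
$$\log(\phi_n^*\omega/\omega)=-\sum_{j\le n}s\circ\gamma_j. \tag{8}$$
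So the normalized forms $\phi_n^*\omega$ converge to a positive area form. The normalized forms $|d(\zeta\circ\phi_n)|^2$ have the same limit, because the images of compact sets shrink. Nowhere vanishing holomorphic forms that agree at the base point and converge in absolute value converge. This defines $\theta_\gamma$, independently of the charts.

*Step 2: absolute values on $J$.* By (8) and Lemma 5.1, almost everywhere
$$\log(\phi_n^*\omega/\omega)(z)=-n\chi-\psi(z)+\psi(\phi_n(z)).$$
The law of $\phi_n(z)$ is dominated by $\nu$. Approximating $\psi$ in $L^1(\nu)$ by continuous functions therefore shows that $\psi(\phi_n(z))-\psi(\phi_n(z'))\to0$ in measure, as a function of $(\gamma,z,z')$.

It follows that $\log(|\theta_\gamma|^2/\omega)+\psi$ is constant $\nu$-almost everywhere on $U$. Hence, for all $\gamma,\gamma'$ in a set of full measure,
$$|\theta_\gamma/\theta_{\gamma'}|\ \text{ is constant on }J\cap U. \tag{9}$$

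*Step 3: proportionality.* If all these ratios are constant functions, we are done. Otherwise let $f$ be a nonconstant one, with $|f|=\kappa$ on $J\cap U$. Near a point of $J\cap U$ where $df\ne0$, the function $\zeta=i\log(f/\kappa)$ is a chart that is real on $J$.

By ergodicity, for almost every $\gamma$ there is a subsequence along which $\phi_n$ eventually maps each compact subset of $U$ into a fixed compact part of this chart. Since $J$ is backward invariant, $\zeta\circ\phi_n$ is real on $J$ along this subsequence.

If two holomorphic functions are real on $J$, the ratio of their differentials is real on $J$, because $J$ has no isolated points. Take the base point in $J$ and pass to the limit. We find that $\theta_\gamma/\theta_{\gamma'}$ is real on $J\cap U$ for almost all $\gamma,\gamma'$. By (9), its square is constant on $J\cap U$, and hence on $U$. ∎

**Proposition 5.4.** *On $X\setminus B$ there is a rank one local system $\mathcal A$ of holomorphic $1$-forms, with nowhere vanishing local generators, such that $x^*\mathcal A=y^*\mathcal A$ off a finite subset of $C$.*

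*Proof.* The set $X\setminus B$ is covered by simply connected subdomains $U$ that meet $J$. Lemmas 5.2 and 5.3 attach a line $\mathbb C\theta_U$ to each of them.

Let $z$ be a general point of an overlap $U_1\cap U_2$. The backward paths from $z$ that compute $\mathbb C\theta_{U_1}$ have measure greater than $1/2$. So do those that compute $\mathbb C\theta_{U_2}$. Hence some backward path computes both, and the two lines agree on the component of $U_1\cap U_2$ containing $z$. This defines $\mathcal A$.

Now take a small disc $U$ about a general point of $J$, and a branch $\gamma_1$ over $U$ for which $\phi_1$ is injective. Arrange that $U$ and $\phi_1(U)$ avoid $B$. Every regular past over $\phi_1(U)$ gives one over $U$, so $\phi_1^*\theta_{\phi_1(U)}\in\mathbb C\theta_U$. Thus $x^*\mathcal A=y^*\mathcal A$ on a nonempty open subset of $C$. Since $C$ is irreducible, analytic continuation completes the proof. ∎

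## 6. From the affine structure to a group

Let $z$ be a coordinate centred at $b\in X$. Write a local generator of $\mathcal A$ as $f(z)\,dz/z$. Then $F_b=zf'/f$ is single-valued and holomorphic on a punctured disc.

**Lemma 6.1.** *Each $F_b$ extends holomorphically to $0$, and $t(b):=F_b(0)$ is a nonnegative rational number.*

*Proof.* For $b\notin B$ this is clear, with $t(b)=1$. Pulling back by a germ $\sigma(w)$ of order $p$ replaces $F_b$ by
$$(p+O(w))\,F_b(\sigma(w))+O(w). \tag{10}$$
So for each edge $c$, the singularity is removable at $x(c)$ if and only if it is removable at $y(c)$. In that case
$$\operatorname{ord}_c(x)\,t(x(c))=\operatorname{ord}_c(y)\,t(y(c)), \tag{11}$$
where $\operatorname{ord}$ is the ramification index.

It therefore suffices to treat one point in each connected component $O$ of the undirected graph of the correspondence. The only remaining case is $O\subset B$, so that $O$ is finite.

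On the normalization of $\mathscr P_n$, the sets $x_0^{-1}O$ and $x_n^{-1}O$ coincide. On this set the ramification indices of $x_0$ sum to $|O|e^n$, and those of $x_n$ sum to $|O|d^n$. So at some point of it, $\operatorname{ord}x_n\ge\alpha^n\operatorname{ord}x_0$.

Suppose $\alpha^n>d^{|O|}$. Then at this point there are $i<j$ such that $x_i$ and $x_j$ take the same value $b$, with orders $p<q$. Indeed, otherwise deleting loops from the path would give $\operatorname{ord}x_n\le d^{|O|}\operatorname{ord}x_0$.

Since $x_i^*\mathcal A=x_j^*\mathcal A$, formula (10) gives
$$|F_b(x_j(w))|\le\max\big(1,|F_b(x_i(w))|\big)\qquad\text{for small }w\neq0 .$$
Any small $z\ne0$ has the form $x_j(w)$, and then $|x_i(w)|\ge2|z|$. We iterate until the point reaches a fixed compact annulus, and conclude that $F_b$ is bounded near $0$. Then $p\,t(b)=q\,t(b)$, so $t(b)=0$. ∎

**Lemma 6.2.** *The monodromy group $\Gamma\subset\mathbb C^*$ of $\mathcal A$ is finite.*

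*Proof.* The local monodromies $\exp(2\pi i\,t(b))$ are roots of unity. So a power of the monodromy character lies in $H^1(X,\mathbb C^*)$. It lies in the kernel of the homomorphism of algebraic tori
$$x^*/y^*:H^1(X,\mathbb C^*)\to H^1(C,\mathbb C^*).$$
On harmonic $1$-forms, $x^*$ multiplies the squared $L^2$-norm by $e$, and $y^*$ multiplies it by $d\ne e$. So the differential $x^*-y^*$ is injective, and the kernel is finite. ∎

Let $\widetilde X\to X$ be the connected branched $\Gamma$-cover on which a generator $\theta$ of $\mathcal A$ becomes single-valued. An element $\zeta\in\Gamma$ acts by $\zeta^*\theta=\zeta\theta$. By Lemma 6.1, $\theta$ is meromorphic with at most simple poles.

The form $\theta^{|\Gamma|}$ descends to $X$, and its pullbacks by $x$ and $y$ are proportional. So $x$ and $y$ pull $\widetilde X$ back to the same, possibly disconnected, $\Gamma$-cover $\widehat C\to C$. We obtain equivariant lifts $x,y:\widehat C\to\widetilde X$ with
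$$y^*\theta=\lambda\,x^*\theta\qquad\text{for some }\lambda\in\mathbb C^* .$$
If $\widehat C$ has $r$ components, the lifts have degrees $e/r$ and $d/r$ on each of them. Fix one component $\widetilde C$.

Let $Q$ be the set of poles of $\theta$. Then $x^{-1}Q=y^{-1}Q$. Write $\widetilde X^\circ$ and $\widetilde C^\circ$ for the complements of these sets.

**Lemma 6.3.** *The periods of $\theta$ on $\widetilde X^\circ$ form a discrete subgroup $\Lambda\subset\mathbb C$. The quotient $G=\mathbb C/\Lambda$ is an elliptic curve if $Q=\emptyset$, and is $\mathbb G_m$ otherwise. Integrating $\theta$ gives a finite morphism $\widetilde\pi:\widetilde X^\circ\to G$.*

*Proof.* We use the mixed Hodge structure on $H_0=H^1(\widetilde X^\circ,\mathbb Q)$ [De]. Its types are $(1,0)$, $(0,1)$ and $(1,1)$. Its weight one part is $H^1(\widetilde X,\mathbb Q)$. Its Hodge subspace $F^1$ is identified with the forms having at most simple poles, all in $Q$. The maps $x^*$ and $y^*$ to $H^1(\widetilde C^\circ,\mathbb Q)$ are injective morphisms of mixed Hodge structures.

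The substructures $H_{j+1}=(y^*)^{-1}(x^*H_j)$ decrease, so they stabilize at some $H$. Then $\Psi=(x^*)^{-1}y^*$ is an automorphism of $H$, and $\theta\in F^1H_{\mathbb C}$.

Suppose $\dim F^1H_{\mathbb C}\ge2$. Triangularizing $\Psi$ gives a form $\theta'\in F^1H_{\mathbb C}$, not in $\mathbb C\theta$, with $\Psi\theta'=a\theta'+b\theta$ and $a\ne0$. The nonconstant function $f=\theta'/\theta$ then satisfies
$$f\circ y=(a\,f\circ x+b)/\lambda .$$
Comparing degrees gives $d=e$, a contradiction.

So $\dim F^1H_{\mathbb C}=1$, and there are two cases.

* $H$ has dimension $2$ and weight $1$. Then $\theta$ has no residues, so $Q=\emptyset$. Also $H_{\mathbb C}=\mathbb C\theta\oplus\mathbb C\bar\theta$, so $\Lambda$ is a lattice.
* $H$ has dimension $1$ and type $(1,1)$. Then $Q\ne\emptyset$ and $\Lambda=\mathbb Z\rho$ for some $\rho\ne0$. The function $\exp\big(\frac{2\pi i}{\rho}\int\theta\big)$ is meromorphic on $\widetilde X$, with zeros and poles exactly at $Q$. ∎

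**Proof of Theorem C.** Assume (2), and write $G$ additively. Multiplication by $\Gamma$ preserves $\Lambda$, so $\Gamma\subset\operatorname{Aut}(G)$. For a generator $\zeta$ of $\Gamma$, we have $\widetilde\pi\circ\zeta=\zeta\widetilde\pi+\text{const}$. If $\zeta\neq1$, then $\zeta-1$ is surjective on $G$, so a translation of $\widetilde\pi$ removes the constant. Thus $\widetilde\pi$ descends to a map $\pi:X\to\overline G/\Gamma$.

The periods of $x^*\theta$ and those of $y^*\theta$ have finite index in $\Lambda$. Hence $\lambda=u/v$ with $u,v\in\operatorname{End}(G)$. The map
$$\tau=v\,\widetilde\pi\circ y-u\,\widetilde\pi\circ x \tag{12}$$
is then constant on each component of $\widehat C$. Its values form one $\Gamma$-orbit $\mathcal O\subset G$. Comparing degrees gives $\deg u=\alpha\deg v$, so $u\ne v$.

If $\Gamma$ is trivial, a translation of $\widetilde\pi$ makes $\tau=0$, since $v-u$ is surjective. This gives (1).

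Suppose $\Gamma$ is nontrivial. The curve $\widehat C\times_{\widetilde X}\widehat C$ is generically a $\Gamma$-torsor over $\mathscr P_2$. By (I), $\Gamma$ permutes its components transitively. Every component of $\widehat C$ maps onto $\widetilde X$ under both $x$ and $y$. So the values of $\tau$ on the two edges realize every pair in $\mathcal O\times\mathcal O$.

Hence the diagonal action of $\Gamma$ on $\mathcal O\times\mathcal O$ is transitive, which forces $|\mathcal O|=1$. So $\tau$ is fixed by $\Gamma$ and is therefore torsion. Multiplying $u$ and $v$ by its order gives (1).

Conversely, assume (1). Let $\Theta$ be the pullback to $X$ of the $|\Gamma|$-th power of an invariant differential on $G$. Then $y^*\Theta=(u/v)^{|\Gamma|}x^*\Theta$. Hence
$$s=\log|u/v|^2+\psi\circ y-\psi\circ x,\qquad\text{where }\psi=\log\big(\omega/|\Theta|^{2/|\Gamma|}\big)\in L^1(\nu).$$
The sum $S_n$ telescopes, and (2) follows. ∎

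## 7. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** (1) Suppose $\mathcal Z$ is infinite. By Proposition 4.3 and Theorem C, the correspondence is special over $\mathbb C$. The data in (1) are defined over a finitely generated $\overline{\mathbb Q}$-algebra, so they specialize to $\overline{\mathbb Q}$. Thus, if $C$ is not special, $\mathcal Z$ is finite and Lemma 3.1 applies.

(2) Let $h_G$ be the function on $\overline G/\Gamma$ induced by the Weil height or the Néron–Tate height. Then $h_G\circ f_u=(\deg u)h_G$. By (1), we have $\deg u=\alpha\deg v$ and
$$h_G(\pi(a_{n+1}))=\alpha\,h_G(\pi(a_n)).$$
Since $h_G\circ\pi$ is an ample height on $X$, we get $\hat h(P)=0$ if and only if $h_G(\pi(a_0))=0$. This is the first assertion.

Paths lying over $\overline G\setminus G$ are finitely supported. For any other path of height zero, write $G(\mathbb C)=\mathbb C/\Lambda$ and $\lambda=u/v$. By (1), the points $\pi(a_n)$ lift to points $z_n\in\mathbb Q\Lambda$ with
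$$z_{n+1}\in\lambda z_n+v^{-1}\Lambda .$$

Suppose $\lambda$ is an algebraic integer. Then all $z_n$ lie in $\mathbb Z[\lambda]z_0+\mathbb Z[\lambda]v^{-1}\Lambda$. This is a finitely generated subgroup of $\mathbb Q\Lambda$, so it is finite modulo $\Lambda$. Hence the path is finitely supported.

Otherwise, choose a finite place of $\mathbb Q(\lambda)$ with $|\lambda|>1$, and an ultrametric norm at this place on the $\mathbb Q(\lambda)$-vector space $\mathbb Q\Lambda$. The set $v^{-1}\Lambda$ is bounded. Choose $z_0\in\mathbb Q\Lambda$ with norm exceeding this bound, and take any path starting above $z_0$. It has height zero. Moreover $\|z_n\|=|\lambda|^n\|z_0\|$, so the $z_n$ are distinct modulo $\Lambda$. Hence the path is infinitely supported. ∎

**Proof of Corollary B.** Hypothesis (I) holds because $\gcd(d,e)=1$. Suppose there is an infinitely supported path of height zero. Then $\mathcal Z$ is infinite, so the constructions of §6 apply. We have $r=1$, since $r$ divides both $d$ and $e$.

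By (12), the image $D$ of $\widetilde C^\circ$ in $G^2$ is a $\Gamma$-stable coset of a connected subgroup. Its projections $p_1,p_2$ to $G$ are finite and étale. Their degrees $e_0,d_0$ satisfy $d_0/e_0=d/e$.

Because $\Lambda$ is exactly the group of periods, $\widetilde\pi$ is surjective on fundamental groups. So both fibre products $\widetilde X^\circ\times_{G,p_i}D$ are connected. The curve $\widetilde C^\circ$ maps onto each of them, which gives $e_0\mid e$ and $d_0\mid d$. Coprimality now gives $(e_0,d_0)=(e,d)$. So $\widetilde C^\circ$ is isomorphic to both fibre products.

It follows that the branch locus $R\subset G$ of $\widetilde\pi$ satisfies $p_1^{-1}R=p_2^{-1}R$. Then $e|R|=d|R|$, so $R$ is empty. Thus $\widetilde\pi$ is étale and surjective on fundamental groups, and hence is an isomorphism.

Therefore $X=\overline G/\Gamma$, and the correspondence is the image of $D$. If $G$ is elliptic, this is the third case. If $G=\mathbb G_m$, then $D=\{w^e=\kappa z^{\pm d}\}$. For trivial $\Gamma$, a scaling makes $\kappa=1$. For $\Gamma=\{\pm1\}$, stability forces $\kappa=\pm1$, which gives the Chebyshev case.

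Conversely, each listed correspondence is special. In the elliptic case, this is because the constant value of $vz'-uz$ on $D$ is $\Gamma$-fixed, and hence torsion. In every case $u/v$ equals $\pm d/e$ or has squared modulus $d/e$. So it is not an algebraic integer, and Theorem A(2) applies. ∎

**Example.** Let $f$ and $g$ be polynomials of coprime degrees $d>e\ge2$, and suppose $g(y)=f(x)$ has an infinitely supported path of height zero. Equation (11) at the edge $\infty\to\infty$ gives $t(\infty)=0$. So $\theta$ has a pole, $G=\mathbb G_m$, and $C$ is rational. Ingram's curves $y^2=x^3+1$ and $y^2=x^3-x+1$ have genus one. Hence all their paths of height zero are finitely supported.

## 8. Two counterexamples

For rational $m\ge0$ put $b_m=2^m+2^{-m}$.

**Proof of Proposition D.** For odd $N\ge3$, take $C=\mathbb P^1$ with
$$x=z+z^{-1},\qquad y=2^Nz^2+2^{-N}z^{-2}.$$
The map $(x,y)$ is birational onto its image, because $y(1/z)\ne y(z)$. The degrees are $(d,e)=(4,2)$, so $y^*\mathcal O(1)\simeq x^*\mathcal O(2)$ on $C$.

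The successors of $b_m$ are $b_{N+2m}$ and $b_{|N-2m|}$. The map $m\mapsto|N-2m|$ preserves $\{0,\dots,N\}$, so $b_1=5/2$ starts a preperiodic path.

Along any path from $b_1$, the $n$-th index is congruent to $\pm2^n$ modulo $N$. So $a_i=a_j$ with $i<j$ forces $2^{j-i}\equiv\pm1\pmod N$. Hence $j-i\ge\log_2(N-1)$, which exceeds $\ell$ for large $N$. ∎

**Hypothesis (I) is needed.** Take $C=\mathbb P^1$ with
$$x=z^2+z^{-2},\qquad y=2z^3+\tfrac12z^{-3}.$$
The successors of $b_m$ are $b_{1+3m/2}$ and $b_{|1-3m/2|}$.

Start at $m=1$. Always choosing the second successor keeps $m$ in $[0,1]$ and gives it denominator $2^n$ at step $n$. This is an infinitely supported path of height zero. Always choosing the first successor gives a path of positive height with the same initial vertex.

Neither case of Theorem A allows both. So this irreducible correspondence violates (I), and a classification without (I) must contain further cases.

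## References

[CS] G. Call and J. Silverman, *Canonical heights on varieties with morphisms*, Compositio Math. 89 (1993).

[DR] N.-B. Dang and R. Ramadas, *Dynamical invariants of monomial correspondences*, arXiv:1905.05026.

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[Di] T.-C. Dinh, *Distribution des préimages et des points périodiques d'une correspondance polynomiale*, Bull. Soc. Math. France 133 (2005).

[DS] T.-C. Dinh and N. Sibony, *Distribution des valeurs de transformations méromorphes et applications*, Comment. Math. Helv. 81 (2006).

[FP] A. Ferraguti and C. Pagano, *$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights*, arXiv:2609.24938.

[Go] M. Gordin, *The central limit theorem for stationary processes*, Soviet Math. Dokl. 10 (1969).

[HS] M. Hindry and J. Silverman, *Diophantine Geometry*, Springer, 2000.

[In] P. Ingram, *Canonical heights for correspondences*, arXiv:1411.1041.

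[JSX] Z. Ji, J. Song and J. Xie, *Exceptional maps and abelian points in backward orbits*, arXiv:2609.24701.

[Ly] M. Lyubich, *Entropy properties of rational endomorphisms of the Riemann sphere*, Ergodic Theory Dynam. Systems 3 (1983).

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, Amer. Math. Soc., 2004.

[Sa] A. Saha, *Invariant forms for correspondences of curves*, arXiv:1203.1108.

[Yu] X. Yuan, *Big line bundles over arithmetic varieties*, Invent. Math. 173 (2008).

[Zd] A. Zdunik, *Parabolic orbifolds and the dimension of the maximal measure for rational maps*, Invent. Math. 99 (1990).

[Zh] S. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995).
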